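\documentclass[reqno,english]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the critical window]{A Short Proof of the Critical Window of the Symmetric Perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $m\times n$ matrix with independent $N(0,1/n)$ entries. The symmetric binary perceptron asks for a sign vector $\sigma$ with $\|A\sigma\|_\infty\le K$. Altschuler proved that the largest feasible $m$ lies within $O(\log n)$ of its first moment prediction, with polynomially small tail probabilities. We give a short, self-contained proof of this theorem, in a stronger form without the logarithm.

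The proof follows a single bounded quantity, $\E[1/(1+\lambda W)]$, as constraints are added. Here $W$ is the normalized number of solutions and $\lambda$ is a deterministic scale that grows with time. No stopping times or cycle counts are used. The calculus inequality behind the second moment method, whose known proof is computer-assisted, is proved by hand in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{discrepancy} of a matrix $A\in\RR^{m\times n}$ measures how well its rows can be balanced by one choice of signs:
\[
  \disc(A):=\min_{\sigma\in\{\pm1\}^n}\|A\sigma\|_\infty\,.
\]
For a fixed margin $K>0$, the condition $\disc(A)\le K$ says that a system of $m$ constraints, one for each row, has a solution. With random rows, one wants to know how many constraints the system can bear, and how much this number fluctuates.

\begin{definition}[Symmetric perceptron]
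Let $a_1,a_2,\dots$ be independent $N(0,n^{-1}\mathrm I_n)$ vectors, and let
\[
  S_t:=\{\sigma\in\{\pm1\}^n:\ |a_i\cdot\sigma|\le K\text{ for all }i\le t\}\,.
\]
Put $m_*:=\max\{t\ge0: S_t\ne\emptyset\}$. The \textbf{storage capacity} is $\alpha_*:=m_*/n$. An \textbf{$(\alpha,n)$-Gaussian matrix} is the matrix with rows $a_1,\dots,a_{\lfloor\alpha n\rfloor}$.
\end{definition}

Let $p=p_K:=\PP[|Z|\le K]$ for a standard normal $Z$. The expected number of solutions $2^np^t$ equals one at $t=\alpha_c n$, where
\[
  \alpha_c=\alpha_c(K):=\frac{\log 2}{\log(1/p_K)}\,.
\]
Write $K_c=K_c(\alpha)$ for the inverse function. Altschuler \cite{Alt} showed that $|\alpha_*-\alpha_c|$ and $|\disc(A)-K_c|$ exceed $x\log(n)/n$ with probability at most $n^{-cx}$, for each large fixed $x$ and all large $n$. He also showed that both standard deviations lie between $c/n$ and $C\log(n)/n$. We prove the following.

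\begin{theorem}[\textbf{Fluctuations}: capacity]\label{thm:cap}
Fix $K>0$. There are $c,C>0$, depending only on $K$, such that for all large $n$ and all $y\ge0$,
\[
  \PP\Big[|\alpha_*-\alpha_c|>\frac yn\Big]\le Ce^{-c\min\{y,\,n^{1/3}\}}\,,
  \qquad\text{and}\qquad
  \frac cn\le\Var(\alpha_*)^{1/2}\le\frac Cn\,.
\]
\end{theorem}

\begin{theorem}[\textbf{Fluctuations}: discrepancy]\label{thm:disc}
Fix $\alpha>0$ and let $A$ be $(\alpha,n)$-Gaussian. There are $c,C>0$, depending only on $\alpha$, such that for all large $n$ and all $y\ge0$,
\[
  \PP\Big[|\disc(A)-K_c|>\frac yn\Big]\le Ce^{-c\min\{y,\,n^{1/3}\}}\,,
  \qquad\text{and}\qquad
  \frac cn\le\Var(\disc(A))^{1/2}\le\frac Cn\,.
\]
\end{theorem}

The choice $y=x\log n$ gives the tail bounds of \cite{Alt}. Taking $y$ to be a large constant in Theorem~\ref{thm:cap} gives the critical window.

\begin{corollary}[Critical window]
For all $K,\delta>0$ there is $C>0$ such that, for $A$ an $(\alpha,n)$-Gaussian matrix and $n$ large,
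\begin{align*}
  \alpha n<\alpha_cn-C&\implies\PP[\disc(A)>K]<\delta\,,\\
  \alpha n>\alpha_cn+C&\implies\PP[\disc(A)\le K]<\delta\,.
\end{align*}
\end{corollary}

Three remarks:
\begin{enumerate}
\item The constant window and the order of $\Var(\alpha_*)$ are already known from Sah and Sawhney \cite{SS}, who build on \cite{Alt}. Our contribution is the proof. Its core is Section~\ref{sec:sharp}.
\item No result about the perceptron is assumed. We use Stirling's formula, Gaussian concentration, two classical identities for the bivariate normal law, and six values of the error function.
\item The exponent $1/3$ is what the argument gives, and we do not claim it is optimal. The question in \cite{Alt} of a subgaussian upper tail for $\disc(A)$ is not settled here.
\end{enumerate}

\subsection{Notation}
The margin $K$ ranges over a fixed compact interval $J\subset(0,\infty)$. The positive constants $c,C$ may change from line to line and depend only on $J$. We write $m_c:=\alpha_cn$, which need not be an integer. The symbols $\PP_t$ and $\E_t$ denote conditioning on $a_1,\dots,a_t$. The overlap of two sign vectors is $R:=\sigma\cdot\tau/n$, and $\la\,\cdot\,\ra_t$ is the average over independent uniform samples $\sigma,\tau$ from $S_t$. This average is taken to be zero if $S_t$ is empty.

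\section{Previous Works}

\textbf{Second moment.}
Aubin, Perkins and Zdeborov\'a \cite{APZ} introduced the model. Under a numerical hypothesis, they showed that solutions exist with positive probability for $\alpha<\alpha_c$. Abbe, Li and Sly \cite{ALS} proved the required inequality by a case analysis that includes a computer grid search. Altschuler \cite{Alt} observed that the second moment remains bounded at $\alpha_c$ itself. Section~\ref{sec:second} is a weighted version of his computation. Lemma~\ref{lem:profile} is a form of the inequality from \cite{ALS}, and only its proof is new.

\medskip
\textbf{Adding one row at a time.}
The closest arguments to ours are those of Talagrand \cite{Tal}, Perkins and Xu \cite{PX}, and Altschuler \cite{Alt}. They control $\log|S_t|$ by an induction with stopping times, which alternates between a regularity property of $S_t$, a tail bound for the next increment, and a bound on the sum of the increments. We borrow three ideas from this line of work. The first is to expose the rows in order. The second is that small overlaps make the effect of a new row concentrate: Lemma~\ref{lem:row} is a crude relative of \cite[Lemma~11]{PX}, and goes back to Talagrand. The third is to let the permitted deviation grow like $e^{Ct/n}$, as in \cite{PX}. The general link between overlaps and the variation of a partition function martingale also appears in Comets and Neveu \cite{CN}.

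What changes here is that the logarithm is replaced by a bounded function. One inequality between expectations then takes the place of the induction, and no union bound over time is needed. Such union bounds are the source of the factor $\log n$.

\medskip
\textbf{Reweighted second moments.}
Abbe, Li and Sly \cite{ALS} found the lognormal limit of the solution count for $\alpha<\alpha_c$ by conditioning on cycle counts. Sah and Sawhney \cite{SS} made this quantitative near $\alpha_c$ and obtained the limit law of $m_*$. Altschuler, Ascoli and Perkins \cite{AAP} extend that approach to random integer programs. Du, Gong, Huang and Li \cite{DGHL} reweight by a spherical Hopfield model instead, and treat general even activations. These methods identify limiting distributions, which ours does not.

\section{Preliminaries}

\subsection{First Moment}
Since $\E|S_t|=2^np^t=p^{t-m_c}$, Markov's inequality gives
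\begin{equation}\label{eq:first}
  \PP[S_t\ne\emptyset]\le p^{t-m_c}\,.
\end{equation}
The normalized solution count is
\[
  W_t:=\frac{|S_t|}{2^np^t}\,,\qquad W_0=1\,.
\]

\subsection{Second Moment}
For standard normals $Z_1,Z_2$ with correlation $\rho$, define
\[
  q(\rho):=\PP[|Z_1|\le K,\ |Z_2|\le K]\,,\qquad f(\rho):=q(\rho)/p^2\,.
\]
Expand the even function $\ind_{[-K,K]}$ in Hermite polynomials. Mehler's formula gives
\begin{equation}\label{eq:mehler}
  f(\rho)=1+\sum_{j\ge1}c_j\rho^{2j}\,,\qquad c_j\ge0\,,\qquad c_1=\frac{K^2e^{-K^2}}{\pi p^2}\,.
\end{equation}
As $f(1)=1/p$, it follows that
\begin{equation}\label{eq:f}
  1\le f(\rho)\le1+\rho^2/p\,.
\end{equation}
The rate function of an average of independent signs is
\[
  I(\rho):=\frac{1+\rho}2\log(1+\rho)+\frac{1-\rho}2\log(1-\rho)=\sum_{j\ge1}\frac{\rho^{2j}}{2j(2j-1)}\,.
\]

\begin{lemma}[Profile inequality]\label{lem:profile}
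For all $K\in J$ and $\rho\in[-1,1]$,
\[
  I(\rho)-\alpha_c\log f(\rho)\ge c\,\rho^2\sqrt{1-\rho^2}\,.
\]
\end{lemma}

This is a matter of calculus, and is proved in the appendix. It yields the one fact about $S_t$ that we need: on average, $R^2$ seldom exceeds a large multiple of $1/n$.

\begin{lemma}[Overlaps]\label{lem:overlap}
There is $\eps=\eps(J)>0$ such that for all $0\le t\le m_c$ and $0\le b\le\sqrt n$,
\[
  \E\Big[W_t^2\,\big\la(R^2-b/n)_+\big\ra_t\Big]\le\frac Cn\,e^{-\eps b}+2p^{m_c-t}\,.
\]
\end{lemma}

\subsection{Sharp Threshold}
The main estimate is a converse to \eqref{eq:first}.

\begin{theorem}\label{thm:tail}
For all $K\in J$ and all integers $0\le m\le m_c$,
\[
  \PP[S_m=\emptyset]\le Ce^{-c\min\{m_c-m,\ n^{1/3}\}}\,.
\]
\end{theorem}

It implies everything in Theorems~\ref{thm:cap} and~\ref{thm:disc} except the lower bounds on the variance, which are proved in Section~\ref{sec:lower}.

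\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:cap}]
By \eqref{eq:first}, $\PP[m_*>m_c+y]\le p^y$. For $1\le y\le m_c$, the event $m_*<m_c-y$ forces $S_{\lceil m_c-y\rceil}=\emptyset$, so Theorem~\ref{thm:tail} applies. For $y>m_c$ this event is empty, and for $y<1$ there is nothing to prove. Integrating these tails gives
\[
  \E(m_*-m_c)^2\le C+Cm_c^2e^{-cn^{1/3}}\le C\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:disc}]
Take $m=\lfloor\alpha n\rfloor$ and $J=[K_c/2,3K_c/2]$. Then $\disc(A)\le K$ exactly when $S_m\neq\emptyset$ at margin $K$, and $\alpha_c'(K)\ge c$ on $J$. Let $y\le nK_c/2$. At margin $K_c+y/n$ we have $m_c-m\ge cy$, and Theorem~\ref{thm:tail} bounds the upper tail. At margin $K_c-y/n$ we have $m-m_c\ge cy-1$, and \eqref{eq:first} bounds the lower tail. Larger $y$ follow by monotonicity.

For any fixed $\sigma$ we have $\E\,\disc(A)^4\le\sum_{i\le m}\E(a_i\cdot\sigma)^4=3m$. Integrate the tail up to $y=n^{1/3}$ and use Cauchy--Schwarz beyond it:
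\begin{equation}\label{eq:L2}
  \E(\disc(A)-K_c)^2\le Cn^{-2}+C\sqrt n\,e^{-cn^{1/3}}\le Cn^{-2}\,.\qedhere
\end{equation}
\end{proof}

\section{Second Moment Method}\label{sec:second}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $\nu$ be the law of the average of $n$ independent signs. Two vectors with overlap $\rho$ both lie in $S_t$ with probability $q(\rho)^t$. Hence, for any function $g$,
\begin{equation}\label{eq:pairs}
  \E\big[W_t^2\la g(R)\ra_t\big]=\sum_\rho\nu(\rho)f(\rho)^tg(\rho)\,.
\end{equation}
We always have $\nu(\rho)\le e^{-nI(\rho)}$. For $|\rho|\le1/2$, Stirling's formula improves this by a factor $Cn^{-1/2}$. Also $f^t\le f^{\alpha_cn}$, and $1-\rho^2\ge2/n$ on the support of $\nu$ unless $\rho=\pm1$. So Lemma~\ref{lem:profile} gives, for some $\eps>0$,
\[
  \nu(\rho)f(\rho)^t\le
  \begin{cases}
    Cn^{-1/2}e^{-2\eps n\rho^2}, & |\rho|\le1/2,\\
    e^{-2\eps\sqrt n}, & 1/2<|\rho|<1,\\
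    2^{-n}p^{-t}=p^{m_c-t}, & |\rho|=1.
  \end{cases}
\]
Take $g(\rho)=(\rho^2-b/n)_+$. The support of $\nu$ has spacing $2/n$, so the first range contributes at most
\[
  Ce^{-\eps b}\,n^{-1/2}\sum_\rho\rho^2e^{-\eps n\rho^2}\le Ce^{-\eps b}/n\,.
\]
The second contributes at most $ne^{-2\eps\sqrt n}\le Ce^{-\eps b}/n$, because $b\le\sqrt n$. The third contributes at most $2p^{m_c-t}$.
\end{proof}

With $g=1$, the same bounds give $\E W_t^2\le C$, and hence $\PP[S_t\neq\emptyset]\ge1/C$, for all $t\le m_c$. This is the coarse threshold at criticality from \cite{Alt}.

\section{Sharp Threshold}\label{sec:sharp}

\subsection{Sketch of Theorem~\ref{thm:tail}}
Let
\[
  \psi(z):=\frac1{1+z}\,.
\]
For every $\lambda>0$ we have $\PP[S_m=\emptyset]\le\E\,\psi(\lambda W_m)$, while $\psi(\lambda W_0)\le1/\lambda$. So we want to bound the growth of $\E\,\psi(\lambda W_t)$.

A new row multiplies $W_t$ by a factor with mean one and variance $O(\la R^2\ra_t)$. If $R^2\le b/n$, this raises the mean of $\psi$ by about $(b/n)\,z^2\psi''(z)$, where $z=\lambda W_t$. The point of our choice of $\psi$ is that
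\[
  z^2\psi''(z)\le-2z\psi'(z)\qquad\text{for all }z\ge0\,.
\]
Thus the increase is cancelled if we multiply $\lambda$ by $1+O(b/n)$. By Lemma~\ref{lem:overlap}, pairs with $R^2>b/n$ are negligible once $b$ is a large multiple of $\log\lambda$. So $\log\lambda$ has to grow by a factor $1+O(1/n)$ for each row, and by only a constant factor in total.

\subsection{Proof of Theorem~\ref{thm:tail}}
The following lemma makes one step of the sketch precise.

\begin{lemma}[One step]\label{lem:step}
Let $\lambda,b>0$, and suppose $\eta:=4b/(pn)\le1$. Then for every $t\ge 0$,
\[
  \E_t\,\psi(\lambda W_{t+1})\le\psi\big((1-\eta)\lambda W_t\big)
  +C\lambda^2W_t^2\big\la(R^2-b/n)_+\big\ra_t+e^{-c\sqrt{n/b}}\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By enlarging $C$, we may assume that $n$ is large and that $y:=m_c-m>0$. With $\eps$ from Lemma~\ref{lem:overlap}, set
\[
  \Gamma:=\frac{24}{\eps p}\,,\qquad M:=e^{\Gamma\alpha_c}\,,\qquad
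  s:=\min\Big\{\frac{y\log(1/p)}{2M+1},\ n^{1/3}\Big\}\,.
\]
Both $\Gamma$ and $M$ are bounded for $K\in J$. For $0\le t\le m$, define
\[
  B_t:=s\,(1+\Gamma/n)^t\in[s,Ms]\,,\qquad U_t:=\E\,\psi\big(e^{B_t}W_t\big)\,.
\]

For $t<m$, apply Lemma~\ref{lem:step} with $\lambda=e^{B_{t+1}}$ and $b=3B_t/\eps$. Since $b\le Cn^{1/3}$, we have $b\le\sqrt n$ and $\eta\le1/2$. Our choice of $\Gamma$ makes $B_{t+1}-B_t=2\eta$. As $1-\eta\ge e^{-2\eta}$, this gives
\[
  (1-\eta)\lambda\ge e^{B_t}\,,\qquad\lambda^2\le e^2e^{2B_t}\,.
\]
Take expectations, recall that $\psi$ is decreasing, and use Lemma~\ref{lem:overlap}:
\[
  U_{t+1}\le U_t+Ce^{2B_t}\Big(\frac{e^{-3B_t}}n+p^{m_c-t}\Big)+e^{-cn^{1/3}}\,.
\]
Now sum over $t<m$. We have $U_0\le e^{-s}$, and the terms $p^{m_c-t}$ form a geometric series with sum at most $Cp^y$. Therefore
\[
  \PP[S_m=\emptyset]\le U_m\le C\big(e^{-s}+e^{2Ms}p^y+ne^{-cn^{1/3}}\big)\le Ce^{-cs}\,,
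\]
by the definition of $s$. Since $s\ge c\min\{y,n^{1/3}\}$, the theorem follows.
\end{proof}

\subsection{Proofs of Lemmas}
It remains to prove Lemma~\ref{lem:step}. We first describe the effect of one row.

\begin{lemma}[One row]\label{lem:row}
Suppose $S_t\ne\emptyset$. Put $X:=W_{t+1}/W_t$ and $r:=\la R^2\ra_t^{1/2}$. Then
\[
  \E_tX=1\,,\qquad\E_t(X-1)^2\le r^2/p\,,\qquad\PP_t[X<1/4]\le e^{-c/r}\,.
\]
\end{lemma}

\begin{proof}
We have $pX=\la\ind\{|a_{t+1}\cdot\sigma|\le K\}\ra_t$. So $\E_tX=1$ and $\E_tX^2=\la f(R)\ra_t$, and the variance bound follows from \eqref{eq:f}.

For the last claim, let $\chi(x):=(1-|x|/K)_+$ and $G(g):=\la\chi(g\cdot\sigma/\sqrt n)\ra_t$. At the standard Gaussian vector $g=\sqrt n\,a_{t+1}$ we have $G\le pX$. Since $x\mapsto p_x$ is concave,
\[
  \E_tG=\frac1K\int_0^Kp_x\,dx\ge\frac p2\,.
\]
The matrix $\Sigma:=\la\sigma\sigma^{\mathsf T}\ra_t/n$ has Frobenius norm $r$. By Cauchy--Schwarz,
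\[
  |G(g+v)-G(g)|\le K^{-1}(v^{\mathsf T}\Sigma v)^{1/2}\le K^{-1}\sqrt r\,\|v\|_2\,.
\]
An $\ell$-Lipschitz function of a standard Gaussian vector falls $u$ below its mean with probability at most $e^{-u^2/(2\ell^2)}$ \cite[Theorem~5.6]{BLM}. With $u=p/4$, we get $\PP_t[X<1/4]\le e^{-p^2K^2/(32r)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The claim is trivial if $S_t=\emptyset$. Otherwise let $z:=\lambda W_t$, so that $\lambda W_{t+1}=zX$. We use the identity
\[
  \psi(zX)=\psi(z)-\frac{z(X-1)}{(1+z)^2}+\frac{z^2(X-1)^2}{(1+z)^2(1+zX)}\,.
\]
The middle term has conditional mean zero. The last term is at most $4z^2(X-1)^2/(1+z)^3$ if $X\ge1/4$, and at most $\min\{1,z^2\}$ if $X<1/4$. By Lemma~\ref{lem:row},
\[
  \E_t\,\psi(zX)\le\psi(z)+\frac{4z^2r^2}{p(1+z)^3}+\min\{1,z^2\}\,e^{-c/r}\,.
\]
Let $\xi:=\la(R^2-b/n)_+\ra_t$, so that $r^2\le b/n+\xi$. If $r^2\le2b/n$, then $e^{-c/r}\le e^{-c\sqrt{n/(2b)}}$. If not, then $e^{-c/r}\le Cr^2\le2C\xi$. In both cases, after adjusting the constants,
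\[
  \E_t\,\psi(zX)\le\psi(z)+\frac{\eta z}{(1+z)^2}+Cz^2\xi+e^{-c\sqrt{n/b}}\,.
\]
The first two terms equal $\psi(z)-\eta z\psi'(z)$, which is at most $\psi((1-\eta)z)$ by convexity.
\end{proof}

\section{Lower Bound on Fluctuations}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cap}]
Any given element of $S_t$ survives the next row with probability $p$. Hence $\PP[m_*=t]\le1-p$ for every $t$. At most one integer is at distance less than $1/2$ from $\E m_*$, so $\Var(m_*)\ge p/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:disc}]
We use the Cram\'er--Rao argument for a scale family. By homogeneity, $\E\,\disc(\lambda A)=\lambda\,\E\,\disc(A)$. Write the left side as an integral against the density of $\lambda A$, and differentiate at $\lambda=1$:
\[
  \E\big[\disc(A)\,(n\|A\|_F^2-mn)\big]=\E\,\disc(A)\,,\qquad m=\lfloor\alpha n\rfloor\,.
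\]
The variable $n\|A\|_F^2$ is chi-squared, with mean $mn$ and variance $2mn$. By Cauchy--Schwarz, $\Var(\disc(A))\ge(\E\,\disc(A))^2/(2mn)$. Finally, $\E\,\disc(A)\to K_c>0$ by \eqref{eq:L2}.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma~\ref{lem:profile}. Some arithmetic is to be expected, since at $\rho=0$ and $K=\sqrt2$ the inequality holds with less than two percent to spare. We check it at $\rho=0$ and $\rho=4/5$, and convexity does the rest. The values of the error function that we use are the following, where $k:=K^2/2$.
\[
\begin{array}{c|cccccc}
 & K=1/3 & k=.12 & k=1/4 & k=1/2 & k=1 & K=3\\ \hline
 p & .261117 & .375794 & .520500 & .682689 & .842701 & .997300
\end{array}
\]

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
By symmetry, let $\rho=\cos\theta\in[0,1]$. Write
\[
  \alpha:=\alpha_c\,,\qquad L:=\log(1/p)\,,\qquad u:=\rho^2\,,\qquad h:=1-I/\log2\,.
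\]
Thus $h$ is the binary entropy, in bits, of $x:=(1-\rho)/2=\sin^2(\theta/2)$. Since $\alpha L=\log2$,
\[
  D:=I-\alpha\log f=\alpha\log(p^{1+h}/q)\,.
\]
The bivariate normal density satisfies $\partial_\rho\varphi=\partial_1\partial_2\varphi$ \cite{Pla}. Integrating this over $[-K,K]^2$, and then from $\rho$ to $1$, gives
\begin{equation}\label{eq:plackett}
  p-q(\cos\theta)=\frac1\pi\int_0^\theta\Big(e^{-K^2/(1+\cos w)}-e^{-K^2/(1-\cos w)}\Big)\,dw\,.
\end{equation}
By \eqref{eq:mehler} and \eqref{eq:plackett}, the ratio $D/(\rho^2\sqrt{1-\rho^2})$ tends to $1/2-\alpha c_1$ as $\rho\to0$, and to $\alpha e^{-k}/(\pi p)>0$ as $\rho\to1$. Both limits are uniform for $K\in J$. By compactness, it suffices to show for each $K>0$ that $2\alpha c_1<1$ and that $D>0$ on $(0,1)$.

\medskip
\textbf{Step 1: $2\alpha c_1<1$.}
Let $V:=(2c_1)^{-1/2}$. We must show that $\Lambda:=\log(V^2L/\log2)$ is positive. We have
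\[
  V=\int_0^1e^{k(1-w^2)}\,dw\,,\qquad
  1-p=\int_0^\infty\frac{e^{-(k+w)}}{\sqrt{\pi(k+w)}}\,dw\,,\qquad
  L=\sum_{j\ge1}\frac{(1-p)^j}j\,.
\]
Sums, products and integrals preserve log-convexity, so $\Lambda$ is a convex function of $k$. Its derivative is
\[
  \Lambda'(k)=2-\frac1k+\frac1{kV}\Big(1-\frac1{2L}\Big)\,.
\]
The pair $(V,L)$ is $(1.41069,\,.381715)$ at $k=1/2$ and $(2.03008,\,.171143)$ at $k=1$, to the digits shown. This gives
\[
  \Lambda(\tfrac12)>.091\,,\quad-.44<\Lambda'(\tfrac12)<0\,,\qquad
  \Lambda(1)>.017\,,\quad0<\Lambda'(1)<.054\,.
\]
The tangent line at $1/2$ is positive for $k\le.7$, and the tangent line at $1$ is positive for $k\ge.7$. Hence $\Lambda>0$.

\medskip
\textbf{Step 2: if $p\ge.38$, then $f(4/5)<1+.51L+.106L^2$.}
In this step $q=q(4/5)$, and primes denote derivatives with respect to $p$. Let
\[
  T:=p^2(1+.51L+.106L^2)\,,\qquad\Delta:=T-q\,.
\]
We must show that $\Delta>0$ on $[.38,1)$. Given $Z_1=K$, the variable $Z_2$ lies in $[-K,K]$ with probability $(p_{3K}+p_{K/3})/2$. Therefore
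\begin{align*}
  q'&=p_{3K}+p_{K/3}\,, & T'&=p\,(1.49+.808L+.212L^2)\,,\\
  q''&=3e^{-8k}+\tfrac13e^{8k/9}\,, & T''&=.682+.384L+.212L^2\,.
\end{align*}
We expand around $K=1$, where $p=p_1=.6826\ldots$. The substitution $z=\tan(w/2)$ in \eqref{eq:plackett} gives
\[
  p_1-q=\frac{2}{\pi\sqrt e}\int_0^{1/3}\frac{e^{-z^2/2}-e^{-1/(2z^2)}}{1+z^2}\,dz
  \ge\frac{2}{\pi\sqrt e}\Big(\frac{17}{54}-\frac{e^{-9/2}}{27}\Big)>.1214\,.
\]
Here we used $e^{-z^2/2}/(1+z^2)\ge1-3z^2/2$ for the first term, and $1/(1+z^2)\le(3z)^{-3}$ for the second. So at $p_1$ we have $q<.56129$ and $T>.56399$, while $q'=1.2584\ldots$ and $T'=1.2488\ldots$. Thus
\[
  \Delta(p_1)>.0027\,,\qquad-.01<\Delta'(p_1)<-.009\,.
\]
Note that $T''$ is decreasing in $k$, and that $q''$ is convex in $k$ and increasing for $k\ge1/2$.

Suppose $.38\le p\le p_1$, so that $.12\le k\le1/2$. Evaluating at endpoints shows that $T''>.85$ and $q''<.83$ for $k\in[1/4,1/2]$, while $T''>1.02$ and $q''<1.52$ for $k\in[.12,1/4]$. So $\Delta''>0$ on $[.521,p_1]$ and $\Delta''>-1/2$ on $[.38,.521]$. By Taylor's formula,
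\[
  \Delta(p)\ge.0027+.009\,(p_1-p)-\tfrac14(.521-p)_+^2\,.
\]
The right side is concave, and is positive at both $.38$ and $p_1$.

Suppose $p\ge p_1$. On this range $\Delta''$ is decreasing. It is positive at $p_1$, and it is negative at $k=1$, where $T''<.76$ and $q''>.81$. So for some $p^\circ<.843$, the function $\Delta$ is convex on $[p_1,p^\circ]$ and concave on $[p^\circ,1]$. On the first interval, $\Delta\ge.0027-.01\cdot.17>0$. Since $\Delta(1)=0$, it is also positive on $[p^\circ,1)$.

\medskip
\textbf{Step 3: small and moderate $\rho$.}
Let $\rho_0=\cos\theta_0$ be the smallest $\rho\ge4/5$ for which $Lh\le1/2$. We show that $D>0$ on $(0,\rho_0]$.

First we record two facts about $h$. Its value at $\rho=4/5$ is $.46899\ldots$. Also,
\begin{equation}\label{eq:elastic}
  \frac{d\log h}{d\log x}=1-\Big(1-x+\frac{x\log(1/x)}{-\log(1-x)}\Big)^{-1}>.675
  \qquad\text{for }x\le.1\,,
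\end{equation}
that is, for $\rho\ge4/5$. Indeed, $1-x$, $\log(1/x)$ and $-x/\log(1-x)$ are positive and decreasing, so it is enough to check $x=.1$.

If $p\ge.38$, then $L<1$ and $\rho_0=4/5$. From $e^z\ge1+z+z^2/2$ and the series for $I$,
\[
  e^{I/\alpha}\ge Q:=1+\frac u{2\alpha}+\Big(\frac1{12\alpha}+\frac1{8\alpha^2}\Big)u^2\,.
\]
By \eqref{eq:mehler}, $(Q-f)/u$ is a concave function of $u$. It is positive at $u=0$ by Step~1. It is positive at $u=.64$ by Step~2, since there $Q\ge1+.51L+.106L^2$. So $f<e^{I/\alpha}$ for $0<u\le.64$, as required.

Now let $p<.38$, so that $L>.9675$. Given $Z_1$, the variable $Z_2$ is normal with variance $1-u$. It therefore lies in $[-K,K]$ with probability at most $p_{K/\sqrt{1-u}}\le p/\sqrt{1-u}$. Hence $f\le(1-u)^{-1/2}$, and
\[
  D\ge I+\frac\alpha2\log(1-u)=\sum_{j\ge1}\Big(\frac1{2j-1}-\alpha\Big)\frac{u^j}{2j}\,.
\]
The coefficients change sign once, from positive to negative. So the sum is positive on $(0,\rho_0]$ if it is positive at $\rho_0$, that is, if
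\[
  2L(1-h)>\log\frac1{1-u}\qquad\text{at }\rho_0\,.
\]
If $\rho_0=4/5$, the left side exceeds $1.027$ and the right side is less than $1.022$. Otherwise $L=1/(2h)$ at $\rho_0$, and we need $h\cdot(1-\log(1-u))<1$. This product is less than $.95$ at $x=.1$. It is increasing in $x$ on $(0,.1]$, by \eqref{eq:elastic}: since $1-u=4x(1-x)$, the second factor exceeds $2$ and its derivative in $\log x$ is at least $-1$.

\medskip
\textbf{Step 4: $\rho>\rho_0$.}
For $0<\theta\le\theta_0$ we have $Lh\le1/2$ and $\theta\le\arccos(4/5)$. By the chain rule and \eqref{eq:elastic},
\[
  \frac{d\log(1-p^h)}{d\log\theta}
  =\frac{Lh}{e^{Lh}-1}\cdot\frac{d\log h}{d\log x}\cdot\theta\cot\frac\theta2
  \ge.77\cdot.675\cdot1.93>1\,.
\]
So $(p-p^{1+h})/\theta$ is increasing on $(0,\theta_0]$. On the other hand, $(p-q)/\theta$ is decreasing, because the integrand in \eqref{eq:plackett} is decreasing. By Step~3 the second ratio exceeds the first at $\theta_0$, so it does on all of $(0,\theta_0]$. This says that $q<p^{1+h}$, or $D>0$, on $[\rho_0,1)$.
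\end{proof}

\end{document}
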